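# Size-Independent Guarantees for Minimal Representations of Fermionic Ground States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Autoencoders trained on Hubbard rings with $L\le14$ sites show a compression threshold at $L-1$ latent dimensions. We prove this threshold for all sizes, and on periodic lattices of any dimension, with an explicit lower bound on the error below it. Our main result is a quantitative Hohenberg–Kohn theorem for the half-filled ring in moderate potentials. Its constant is independent of $L$, and it requires neither a spectral gap nor a unique ground state. It implies that latent-space energy minimization has the same threshold. At $L-1$ dimensions, it yields a decoder whose outputs are all $N$-representable and for which gradient descent provably reaches the ground-state energy.

## I. Introduction

A many-body wavefunction has exponentially many amplitudes, so practical calculations rely on compressed descriptions of it. Frohnert, Koridon and Polla [1] recently learned such a description for Hubbard rings in random potentials. For $L\le14$, the reconstruction error of their autoencoder drops sharply at $L-1$ latent dimensions, and the decoder then works as a variational ansatz. They explain the threshold by counting the parameters of the potential. Their decoder is not guaranteed to output physical states, a difficulty shared by other learned reduced density matrices [2].

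Parameter counting bounds the dimension only from above. A lower bound requires different potentials to produce distinguishable data, which is the content of the Hohenberg–Kohn (HK) theorem [3]. On lattices this theorem can fail. Penz and van Leeuwen gave counterexamples, and proved it for spinless fermions on an open chain [4]. Marques, D'Amico and Pittalis proved it for almost every potential, for spinless fermions and for spin densities, and for every potential when there is one electron of each spin [5]. These results are qualitative. Carvalho Corso and Laestadius proved local Lipschitz stability for spinless fermions in the one-dimensional continuum [6]. Their particle number is fixed, their constant depends on the density, and their ground state is unique.

Approximation theory relates the minimal latent dimension to nonlinear widths [7,8], but needs such a stability estimate as input. None of the results above controls the error as the system grows. Does the threshold survive at large $L$ and finite accuracy?

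In this Letter we prove a stability estimate that is uniform in system size, for interacting electrons and with degeneracies allowed. To our knowledge it is the first of this kind. We use it to establish both thresholds observed in Ref. [1] and to construct a decoder that is exactly variational. All results are analytical, and the proofs are in the appendices.

## II. Methods

**Model and task** — On a connected graph with $L$ sites and degree $q$, let $X_{ij}=\sum_\sigma c^\dagger_{i\sigma}c_{j\sigma}$ and $K_{ij}=X_{ij}+X_{ji}$. For $t>0$ and $U\ge0$, consider

$$
H(\mu)=-t\sum_{\langle ij\rangle}K_{ij}+U\sum_i n_{i\uparrow}n_{i\downarrow}+\sum_i\mu_i n_i .
$$

As in Ref. [1], we work in the singlet sector. The total electron number $N$ is even, and half filling means $N=L$. The lowest singlet energy is $E(\mu)$. A *ground state* is any density matrix supported on the corresponding eigenspace. Potentials range over

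$$
P_W=\Big\{\mu:\ \sum_i\mu_i=0,\ \ |\mu_i|\le W\Big\},\qquad W>0 .
$$

The data vector $\boldsymbol\omega$ lists the densities $\rho_i=\langle n_i\rangle$, the double occupancies and the bond orders $k_{ij}=\langle K_{ij}\rangle$. The energy is linear in the data, $\langle H(\mu)\rangle=\boldsymbol h(\mu)\cdot\boldsymbol\omega$. An encoder maps $\boldsymbol\omega$ to $\mathbb R^d$, and a decoder $D$ maps back. Errors are Euclidean and refer to unstandardized data.

**Latent coordinates** — Let $\Delta$ be the graph Laplacian, with eigenvalues $0=\lambda_0<\lambda_1\le\dots\le\lambda_{L-1}$, and write

$$
\|\nabla v\|^2=v\cdot\Delta v=\sum_{\langle ij\rangle}(v_i-v_j)^2 .
$$

On the $(L-1)$-dimensional space of zero-mean vectors, define

$$
z=\Delta^{-1/2}(\rho-N/L),\qquad y=\Delta^{1/2}\mu. \tag{1}
$$

Then $\mu\cdot\rho=y\cdot z$ and $\|y\|=\|\nabla\mu\|$. The map $\boldsymbol\omega\mapsto z$ is our encoder.

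**Curvature from bond orders** — A ground state can lower its energy in a new potential by moving charge across bonds. The gain is controlled by the bond orders.

**Lemma 1.** *Let a ground state of $H(\mu)$ have density $\rho$ and bond orders $k_{ij}$. If $\mu'=\mu+v$ satisfies $|\mu'_i|\le W$, then*

$$
E(\mu')\le E(\mu)+\rho\cdot v-\frac1{2C}\sum_{\langle ij\rangle}k_{ij}^2(v_i-v_j)^2, \tag{2}
$$

*where $C=8(qt+W)+2(3+\sqrt q)U$.*

This is a finite-amplitude relative of the moment bounds of linear response theory [9]. The main difficulty is to keep the bond orders away from zero in an arbitrary inhomogeneous potential.

## III. Results

**Stability of the Ground State Manifold** — We call $W$ *admissible* if

$$
3W<2t+U,\qquad 2t-W>\frac{2t^2}{2t+U}+\frac{2t^2}{2t+U-2W}. \tag{3}
$$

Every $U>0$ has admissible values of $W$. At $U=4t$, the value $W=1.1t$ is admissible. For comparison, the potentials of Ref. [1] have $U=4t$ and standard deviation below $0.4t$.

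**Theorem 1.** *Consider rings with $L\ge5$ and even $N$ with $|N-L|\le1$.*

*(a) For potentials of any strength, a ground-state density determines the potential up to a constant.*

*(b) For admissible $W$ there is a $\kappa>0$, depending only on $t,U,W$, with the following property. For all $\mu,\mu'\in P_W$ and every ground-state density $\rho$ of $H(\mu)$,*

$$
E(\mu')\le E(\mu)+\rho\cdot(\mu'-\mu)-\kappa\|\nabla(\mu'-\mu)\|^2. \tag{4}
$$

*Consequently, the codes $z,z'$ of any ground states of $H(\mu),H(\mu')$ satisfy*

$$
\|y-y'\|\le\frac{\|z-z'\|}{2\kappa}. \tag{5}
$$

For $N\equiv2\pmod 4$, part (a) also follows from the standard Perron–Frobenius argument. That argument fails for $N\equiv0\pmod4$, which includes the degenerate systems of Ref. [1]. Part (b) is new in both cases.

The gradient norm in Eq. (4) is the natural one. Above a unique ground state with gap $g$, the $f$-sum rule bounds the second-order energy gain by $t\|\nabla v\|^2/g^2$.

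**The Compression Threshold in Every Dimension** — For worst-case reconstruction, Eq. (2) is needed only at $\mu=0$. There, symmetry gives explicit constants on any lattice with equivalent sites and equivalent bonds. Set

$$
N_*=\min(N,2L-N),\qquad J=\frac{\sqrt{U^2+16t^2}-U}{2},\qquad \kappa_0=\frac1{2C}\Big(\frac{N_*J}{qtL}\Big)^2 .
$$

**Theorem 2.** *Let the graph be vertex- and edge-transitive, let $0<N<2L$, and let $W>0$ be arbitrary.*

*(a) Suppose $d\le L-2j$ for an integer $j\ge1$. For every continuous encoder and every decoder, some ground state with $\mu\in P_W$ has its density reconstructed with error at least*

$$
\kappa_0W\sqrt j\,\lambda_j . \tag{6}
$$

*(b) At $d=L-1$, the encoder (1) and a continuous decoder recover $\rho$ and $\langle H(0)\rangle$ exactly, and hence the energy. If the ground state is unique throughout $P_W$, they recover all of $\boldsymbol\omega$.*

The minimal latent dimension for density and energy is therefore exactly $L-1$. Uniqueness holds for every $W$ on rings with $N\equiv2\pmod4$ (App. B). By Lieb's theorem [10], it also holds for $U>0$ at half filling on bipartite lattices with equal sublattices, for small enough $W$ at each size.

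For the half-filled ring with $t=1$, $U=4$ and $W=1.1$, one has $\kappa_0>1/710$ at every $L$. Removing a single latent dimension then costs at least $16\kappa_0W/L^2$.

On the $\nu$-dimensional periodic cubic lattice, $\lambda_j\ge(j/L)^{2/\nu}$. At fixed filling, a worst-case error of at most $\varepsilon\sqrt L$ thus requires

$$
d\ge L-1-O\big(L\,\varepsilon^{2\nu/(\nu+4)}\big).
$$

A small, fixed error per site saves only a small fraction of the dimensions.

**Typical Errors and the Energy Threshold** — Reference [1] reports average errors and optimized energies. It confines the codes to a ball and regularizes the Lipschitz constant of the decoder. Theorem 1 gives lower bounds for such decoders, with no continuity assumption on the encoder.

**Theorem 3.** *In the setting of Theorem 1(b), put $\ell=L-1$. Let $D$ be any $\Lambda$-Lipschitz decoder on a ball of radius $r$ in $\mathbb R^d$. Its outputs need not be physical.*

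*(a) For any encoder into this ball, the volume fraction of $P_W$ with a ground state reconstructed to within $\varepsilon\sqrt\ell$ is at most*

$$
\Big(1+\frac{2r\Lambda}{\varepsilon\sqrt\ell}\Big)^{d}\Big(\frac{3\varepsilon}{\kappa W}\Big)^{\ell}. \tag{7}
$$

*(b) If $\big|\min_x\boldsymbol h(\mu)\cdot D(x)-E(\mu)\big|\le\varepsilon\ell$ for all $\mu\in P_W$, then*

$$
\Big(1+\frac{r\Lambda L}{\sqrt{8\kappa\varepsilon\ell}}\Big)^{d}\ge\Big(\frac{\kappa W^2}{35\,\varepsilon}\Big)^{\ell/2}. \tag{8}
$$

Let $\varepsilon\to0$ at fixed $r\Lambda$ and $d\le L-2$. Then Eq. (7) tends to zero and Eq. (8) fails. So neither the mean-square reconstruction error, for uniform $\mu\in P_W$, nor the worst-case energy error can be made arbitrarily small below $L-1$ dimensions.

**Energy Optimization with a Physical Decoder** — For every $z\in\mathbb R^{L-1}$, define

$$
F(z)=\max_{\mu\in P_W}\ \min_\Gamma\ \big[\operatorname{Tr}\Gamma H(\mu)-y\cdot z\big], \tag{9}
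$$

where $\Gamma$ runs over singlet density matrices. This is Lieb's functional [11] with the potentials restricted to $P_W$. Choose a saddle point $(\mu_z,\Gamma_z)$ and let $D_*(z)$ be the data vector of $\Gamma_z$. Every output is ensemble $N$-representable by construction.

**Theorem 4.** *In the setting of Theorem 1(b), fix $\mu\in P_W$ and let $\Phi(z)=F(z)+y\cdot z$. For all $z$,*

$$
E(\mu)\le\boldsymbol h(\mu)\cdot D_*(z)\le\Phi(z), \tag{10}
$$

*with equality at the code of any ground state of $H(\mu)$. The function $\Phi$ is convex, and its gradient is $1/(2\kappa)$-Lipschitz. Gradient descent on $\Phi$ from $z_0=0$, with the size-independent step $2\kappa$, satisfies*

$$
0\le\boldsymbol h(\mu)\cdot D_*(z_m)-E(\mu)\le\frac{L^3}{64\,\kappa\,m}. \tag{11}
$$

*If ground states are unique throughout $P_W$, then $D_*$ is Lipschitz and inverts the encoder on the data.*

The optimization needs no confining potential and no rejection of trajectories. Smooth density functionals are often obtained by Moreau–Yosida regularization [12], which changes their values. Here $F$ equals the exact functional on all ground-state densities of $P_W$ and is already uniformly smooth.

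## IV. Discussion and Outlook

The threshold observed in Ref. [1] is a property of the ground states, and it holds at every size. Below it, reconstruction and energy minimization both have an error floor. At the threshold, a linear encoder suffices, consistent with the nearly linear encoder found in Ref. [1]. Both tasks can then be solved by a decoder with physical outputs.

Three limitations remain. First, $\kappa$ comes from a compactness argument and is not explicit, unlike $\kappa_0$. Second, Theorems 1, 3 and 4 concern rings near half filling, and we do not claim that condition (3) is optimal. Third, evaluating $D_*$ requires solving the many-body problem. Theorem 4 identifies a well-behaved target for learning, but does not show that a small network can learn it.

Lemma 1 holds in any dimension. A uniform lower bound on the bond orders of inhomogeneous two-dimensional systems would therefore extend Eq. (4) to them.

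## Appendix A: Curvature Bound

We prove Lemma 1. Let $a$ be a real antisymmetric matrix supported on the bonds, and put $A=\sum_{i,j}a_{ij}X_{ij}$ and $\alpha^2=\sum_{\langle ij\rangle}a_{ij}^2$. The unitary $e^{-sA}$ preserves the singlet sector. Hence $f(s)=\langle e^{sA}H(\mu')e^{-sA}\rangle$ satisfies $f(s)\ge E(\mu')$. The state commutes with $H(\mu)$, so

$$
f(0)=E(\mu)+\rho\cdot v,\qquad f'(0)=\sum_{\langle ij\rangle}a_{ij}k_{ij}(v_j-v_i).
$$

We show that $|f''|\le\|[A,[A,H(\mu')]]\|\le C\alpha^2$. For one spin species, the second quantization of a traceless Hermitian matrix has norm equal to half its trace norm.

The one-body matrix $\mathsf h$ of $H(\mu')$ has norm at most $qt+W$. Counting both spins, it contributes at most

$$
\|[a,[a,\mathsf h]]\|_1\le4\|a\|_{\rm HS}^2\|\mathsf h\|\le8(qt+W)\alpha^2 .
$$

Up to terms commuting with $A$, the interaction is $U\sum_i(n_{i\uparrow}-\frac12)(n_{i\downarrow}-\frac12)$. Let $e_i$ be the site vectors and $\alpha_i=\|ae_i\|$, so that $\sum_i\alpha_i^2=2\alpha^2$. Then

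$$
\|[A,n_{i\sigma}]\|=\alpha_i,\qquad \|[A,[A,n_{i\sigma}]]\|\le\|a^2e_i\|+\alpha_i^2 .
$$

By the product rule, site $i$ contributes at most $U(\|a^2e_i\|+3\alpha_i^2)$. Also,

$$
\sum_i\|a^2e_i\|\le\sum_{i,j}|a_{ji}|\alpha_j\le\sqrt q\sum_j\alpha_j^2 .
$$

The interaction therefore contributes at most $2(3+\sqrt q)U\alpha^2$, which proves the bound on $f''$.

Now choose $a_{ij}=-k_{ij}(v_j-v_i)/C$. The Taylor bound $f(1)\le f(0)+f'(0)+C\alpha^2/2$ gives Eq. (2). ∎

## Appendix B: Bond Orders on the Ring

Throughout, $N$ is even, $|N-L|\le1$, and $\psi$ is a pure singlet ground state. Bond $j$ joins sites $j$ and $j+1$ and has bond order $k_j$. We write $b_{j\sigma}=c^\dagger_{j+1,\sigma}c_{j\sigma}$. Let $G_N$ be the lowest energy of $N$ electrons with any total spin.

**Lemma 2.** *One has $G_N\le E(\mu)\le G_N+\pi^2t/L$. If $N\equiv2\pmod4$, the ground state is unique.*

*Proof.* We use the Perron–Frobenius method of Ref. [13] in the $S_z=0$ sector, which meets every spin multiplet. In the ordered occupation basis, hopping across the closing bond carries the sign $(-1)^{N/2-1}$. Multiply that bond by this sign to obtain $\tilde H$.

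The matrix $\tilde H$ is irreducible, and its off-diagonal entries are minus the moduli of those of $H$. It therefore has a unique positive ground vector $\phi$, with energy at most $G_N$. This vector overlaps the configurations made only of doubly occupied sites. These are singlets, so $\phi$ is a singlet.

If $N/2$ is odd, then $\tilde H=H$ and we are done. Otherwise, use $\exp(i\pi\sum_jjn_j/L)\phi$ as a trial state for $H$. The current terms vanish because $\phi$ is real. The extra energy is at most $2tL[1-\cos(\pi/L)]\le\pi^2t/L$. ∎

**Lemma 3.** *For admissible $W$ there are $L_0$ and $\theta>0$ such that $|k_j|\ge\theta$ for all $L\ge L_0$, all $\mu\in P_W$, all $\psi$ and all $j$.*

*Proof.* Otherwise there is a sequence of systems and states with $L\to\infty$ and, after relabeling, $k_0\to0$. Call a norm-bounded sequence of operators $B$ *null* if $\|B\psi\|\to0$. Sums and commutators of null sequences are null. We show that a whole region must become empty or full, and then that this costs too much energy.

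*Step 1: if $k_0\to0$, then $n_{1\sigma}-n_{0\sigma}$ is null.* We use a twist in the spirit of Ref. [14]. Fix $\sigma$ and let $V=\sum_jv_jn_{j\sigma}$. Choose the increments $g_j=v_{j+1}-v_j$ to be $g_0=1-1/L$ and $g_j=-1/L$ for $j\ne0$. For fixed real $s$, set

$$
R_s=e^{-isV}He^{isV}-H=-t\sum_j\big[(e^{-isg_j}-1)b_{j\sigma}+\text{h.c.}\big].
$$

Since $\sum_j|g_j|\le2$, both $\|R_s\|$ and $\|[H,R_s]\|$ are bounded uniformly in $L$.

The operator $M_s=H+R_s-G_N$ is nonnegative on the $N$-electron space. In a singlet, each spin carries half of each bond order. Thus, by Lemma 2,

$$
\langle M_s\rangle+\langle M_{-s}\rangle=2(E-G_N)+t\sum_j(1-\cos sg_j)k_j\to0 .
$$

Both terms on the left are nonnegative, so $\langle M_s\rangle\to0$.

Put $\xi=M_s\psi=(R_s+E-G_N)\psi$. Both $\xi$ and

$$
M_s\xi=[H,R_s]\psi+(R_s+E-G_N)^2\psi
$$

are bounded. The Cauchy–Schwarz inequality for $M_s$ gives $\|\xi\|^4\le\langle M_s\rangle\langle\xi|M_s|\xi\rangle\to0$. Hence $R_s$ is null.

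In operator norm,

$$
R_s=-t\big[(e^{-is}-1)b_{0\sigma}+\text{h.c.}\big]+sY+O(1/L),\qquad Y=-\frac{it}{L}\sum_{j\ne0}(b_{j\sigma}-b^\dagger_{j\sigma}).
$$

Taking $s=2\pi$ shows that $Y$ is null. Taking $s=\pi$ and $s=\pi/2$ then shows that $b_{0\sigma}$ and $b_{0\sigma}^\dagger$ are null. So is their commutator $n_{1\sigma}-n_{0\sigma}$.

*Step 2: propagation.* For $V=\sum_jv_jn_j$ and $V'=\sum_jv'_jn_j$, direct calculation gives the force-balance identity (cf. Ref. [15])

$$
\langle[V,[H,V']]\rangle=t\sum_jk_j(v_{j+1}-v_j)(v'_{j+1}-v'_j).
$$

Take $V=n_1-n_0$, which is Hermitian and null, and take $V'=n_1$ or $V'=n_0$. The left side tends to zero. Therefore $2k_0+k_1\to0$ and $2k_0+k_{-1}\to0$, so $k_{\pm1}\to0$. Repeating Steps 1 and 2 shows that $n_{j+1,\sigma}-n_{j\sigma}$ is null for every fixed $j$ and both spins.

*Step 3: every fixed window becomes empty or full.* By Step 2, $n_j-n_{j+1}$ and $S^z_j-S^z_{j+1}$ are null. Since $\psi$ is invariant under spin rotations, the $x$ and $y$ components are null too. Hence the expectation of

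$$
(n_j-n_{j+1})^2+(\mathbf S_j-\mathbf S_{j+1})^2
$$

tends to zero. This operator commutes with $n_j$ and $n_{j+1}$. On two singly occupied sites it equals $3$ on the singlet and $1$ on the triplet. It is therefore at least $1$ unless both sites are empty or both are doubly occupied.

For any fixed window of consecutive sites, let $p_0$ and $p_2$ be the probabilities that it is entirely empty and entirely full. We have shown that $p_0+p_2\to1$.

*Step 4: a lower bound on the addition energy.* Let $\phi$ be a lowest-energy state with $N+1$ electrons, and let $H_U=U\sum_jn_{j\uparrow}n_{j\downarrow}$. Use the vectors $c_{j\sigma}\phi$ as trial states and sum over $j$ and $\sigma$:

$$
(N+1)(G_N-G_{N+1})\le\sum_{j,\sigma}\langle c^\dagger_{j\sigma}[H,c_{j\sigma}]\rangle_\phi=-\langle H+H_U\rangle_\phi .
$$

We bound the right side by a cluster decomposition [16]. With $x_j=n_j-1$ and $\sum_j\mu_j=0$,

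$$
H+H_U=\sum_jQ_j+U\sum_jx_j,\qquad Q_j=-tK_{j,j+1}+\frac12\sum_{i=j,j+1}(Ux_i^2+\mu_ix_i).
$$

The two-site operator $Q_j$ has the following sectors.

- With zero or four electrons, it is at least $U-W$.
- With one or three electrons, it is at least $-t+(U-W)/2$.
- On the two-electron triplet, it vanishes.
- On the two-electron singlets, a state of energy $0$ couples with amplitude $\sqrt2\,t$ to two states of energies $U\pm\delta$, where $|\delta|\le W$.

The first inequality in (3) makes $Q_j+2t-W$ positive in the first two sectors, and the second inequality does so on the triplet. In the last sector, its Schur complement is

$$
2t-W-\frac{2t^2}{2t-W+U+\delta}-\frac{2t^2}{2t-W+U-\delta}.
$$

This is smallest at $|\delta|=W$, where it is positive by (3). By compactness in $(\mu_j,\mu_{j+1})$, there is a constant $\gamma<2t-W$, depending only on $t,U,W$, with $Q_j\ge-\gamma$. Together with Lemma 2, this gives

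$$
G_{N+1}-E\ge-\gamma-O(1/L). \tag{B1}
$$

*Step 5: contradiction.* Fix an integer $w$ with $W-2t\cos\frac{\pi}{w+1}<-\gamma$. Apply Step 3 to the sites $0,\dots,w+1$. Along a subsequence, either $p_0\ge1/3$ or $p_2\ge1/3$.

Suppose $p_0\ge1/3$. Let $B$ create a spin-up electron in the lowest hopping orbital of the open segment $1,\dots,w$. The operator $B^\dagger[H,B]$ is supported in the window and conserves its electron number. Its expectation is zero in the full window and at most $W-2t\cos\frac\pi{w+1}$ in the empty window. Also, $\|B\psi\|^2=p_0+o(1)$. Using Eq. (B1),

$$
p_0\Big(W-2t\cos\frac{\pi}{w+1}\Big)+o(1)\ge\langle B\psi|H-E|B\psi\rangle\ge-\gamma p_0-o(1).
$$

This contradicts the choice of $w$.

If $p_2\ge1/3$, apply $c_{j\sigma}\leftrightarrow c^\dagger_{j\sigma}$. This exchanges empty and full windows. It sends $(t,\mu,N)$ to $(-t,-\mu,2L-N)$ and shifts $E$ and $G_N$ by the same constant. Steps 4 and 5 do not depend on the sign of the hopping, so the same contradiction follows. ∎

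**Lemma 4.** *For $L\ge5$ and any potential, at most one bond order of $\psi$ vanishes.*

*Proof.* Suppose two vanish. Cutting these bonds leaves arcs $I$ and $I'$, where we may take $|I|\ge3$. Let $i,j$ be the ends of $I$, let $i',j'$ be their neighbors in $I'$, and put $B=X_{ii'}+X_{jj'}$. With $N_I$ the electron number in $I$,

$$
H_s=e^{-isN_I}He^{isN_I}=H_{\rm cut}-t(e^{-is}B+e^{is}B^\dagger).
$$

On singlets, $H_s\ge E$ and $H_{\rm cut}=(H_s+H_{s+\pi})/2$. By assumption, $\langle H_{\rm cut}\rangle=E$. Hence $\psi$ is a singlet ground state of $H_{\rm cut}$ and of every $H_s$, and so $B\psi=B^\dagger\psi=0$. These properties pass to the components of $\psi$ with fixed $N_I$. Replace $\psi$ by a nonzero such component.

Apply Perron–Frobenius to each open arc, in its sector of smallest $|S_z|$. As in Lemma 2, the ground space is a single multiplet of spin $0$ or $\frac12$, and every charge configuration has positive probability. The two electron numbers have equal parity, so the multiplets couple to exactly one singlet, which must be $\psi$. Charge measurements on the two arcs are independent in this state. Thus every charge configuration with the given $N_I$ occurs in $\psi$. We now use $[B,B^\dagger]\psi=0$.

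If $|I'|\ge2$, then $[B,B^\dagger]=n_i+n_j-n_{i'}-n_{j'}$. So $n_i+n_j$ takes one value on all configurations of $I$. Since $|I|\ge3$, this forces $I$ to be empty or full. Then $n_{i'}+n_{j'}$ is always $0$ or always $4$, respectively, so the whole ring is empty or full. This is impossible.

If $|I'|=1$, its site holds a definite number $m$ of electrons, and

$$
[B,B^\dagger]=n_i+n_j+X_{ij}+X_{ji}-2n_{i'} .
$$

The orbital $(e_i+e_j)/\sqrt2$ therefore holds exactly $m$ electrons, which implies $m\le n_i+n_j\le m+2$. But $n_i+n_j$ takes every value from $\max(0,N-m-2L+6)$ to $\min(4,N-m)$. Since $4\le N\le2L-3$, a forbidden value always occurs:

- For $m=0$, the value $4$ occurs.
- For $m=2$, a value at most $1$ occurs.
- For $m=1$, the value $4$ occurs if $N\ge6$, and the value $0$ occurs if $N=4$. ∎

*Proof of Theorem 1.* A ring with one bond removed is connected. By Lemma 4, the form $\sum_jk_j^2(v_{j+1}-v_j)^2$ is positive for every nonconstant $v$.

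Lemma 1 then gives $E(\mu')<E(\mu)+\rho\cdot(\mu'-\mu)$ whenever $\mu'-\mu$ is nonconstant. This holds for pure ground states, and by averaging for mixed ones. If $H(\mu)$ and $H(\mu')$ shared a ground-state density, adding the two such inequalities would give $0<0$. This proves (a).

For each $L<L_0$, the pairs $(\mu,\psi)$ with $\mu\in P_W$ form a compact set. The form is therefore at least a positive multiple of $\|\nabla v\|^2$ on this set. For $L\ge L_0$, Lemma 3 bounds it below by $\theta^2\|\nabla v\|^2$. The smallest of these finitely many constants, divided by $2C$, is $\kappa$. Equation (4) follows from Lemma 1, and it extends to mixed states by averaging.

Adding Eq. (4) to its counterpart with $\mu$ and $\mu'$ exchanged gives $(z-z')\cdot(y'-y)\ge2\kappa\|y-y'\|^2$. This implies Eq. (5). ∎

## Appendix C: Worst-Case Reconstruction

We prove Theorem 2.

**Curvature at zero potential** — A connected vertex-transitive graph has a matching that misses at most one site [17]. Place the two-electron singlet ground state, of energy $-J$, on each of $N_*/2$ disjoint bonds. Leave the other sites empty if $N\le L$, and fill them otherwise. This trial state gives

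$$
E(0)\le-N_*J/2+U\max(N-L,0).
$$

The interaction energy of any state is at least $U\max(N-L,0)$. Every ground state at $\mu=0$ thus has $t\sum_{\langle ij\rangle}k_{ij}\ge N_*J/2$.

In the normalized projector onto the ground space, all $qL/2$ bond orders are equal. Each is therefore at least $N_*J/(qtL)$. Lemma 1, applied with $\mu'=\pm\mu$, gives $2E(0)-E(\mu)-E(-\mu)\ge2\kappa_0\|\nabla\mu\|^2$.

Let $\rho_\pm$ be any ground-state densities of $H(\pm\mu)$. The variational principle gives $E(0)\le E(\pm\mu)\mp\rho_\pm\cdot\mu$. Hence

$$
(\rho_--\rho_+)\cdot\mu\ge2\kappa_0\|\nabla\mu\|^2. \tag{C1}
$$

**Two states with the same code** — We use the Borsuk–Ulam method for widths [7]. Let $S$ be the span of the Laplacian eigenvectors with indices $j,\dots,L-1$. Then $P_W\cap S$ is a centrally symmetric polytope of dimension $L-j$. Let $\Sigma$ be the union of its faces of dimension at most $d$.

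Each $\mu\in\Sigma$ has at least $L-j-d\ge j$ coordinates equal to $\pm W$, so $\|\mu\|\ge W\sqrt j$. As the $d$-skeleton of a contractible complex, $\Sigma$ is $(d-1)$-connected. There is consequently an odd continuous map from the $d$-sphere into $\Sigma$ [18].

The singlet Gibbs state at inverse temperature $\beta$ depends continuously on $\mu$. By the Borsuk–Ulam theorem, there is a $\mu_\beta\in\Sigma$ such that the Gibbs states at $\pm\mu_\beta$ have the same code. Take a convergent subsequence as $\beta\to\infty$. Since the encoder is continuous, we obtain $\mu\in\Sigma$ and ground states of $H(\pm\mu)$ with the same code.

By Eq. (C1) and $\mu\in S$,

$$
\|\rho_+-\rho_-\|\ge2\kappa_0\lambda_j\|\mu\|\ge2\kappa_0W\sqrt j\,\lambda_j .
$$

The decoder misses one of the two densities by at least half this distance. This proves (a).

**Exact reconstruction** — We use the classical HK argument [3,4]. Suppose two ground states have the same density. Using each as a trial state for the other Hamiltonian shows that they have the same $\langle H(0)\rangle$, and that each is a ground state of both Hamiltonians.

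Thus $z$ is continuous and injective on the compact set of ground-state pairs $(\rho,\langle H(0)\rangle)$. If ground states are unique, the same is true on the set of vectors $\boldsymbol\omega$. The inverse is continuous and extends to $\mathbb R^{L-1}$ by Tietze's theorem. This proves (b). ∎

## Appendix D: Lipschitz Decoders

We prove Theorem 3, using four standard facts.

- The latent ball is covered by $(1+2r/\eta)^d$ balls of radius $\eta$ centered in it.
- An $\ell$-dimensional ball of radius $s\sqrt\ell$ has volume at most $(2\pi es^2)^{\ell/2}$.
- A central section of a cube satisfies $\operatorname{vol}P_W\ge(2W)^\ell$ [19].
- On the ring, $\lambda_1\ge16/L^2$ and $\prod_{j\ge1}\lambda_j=L^2$.

Volumes below are outer measures.

**Reconstruction** — Take $\eta=\varepsilon\sqrt\ell/\Lambda$. The well-reconstructed densities encoded in one small ball lie in a ball of radius $2\varepsilon\sqrt\ell$ within the hyperplane $\sum_i\rho_i=N$.

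The linear maps $\rho\mapsto z$ and $y\mapsto\mu$ each divide volumes by $L$. By Eq. (5), the map $z\mapsto y$ multiplies volumes by at most $(2\kappa)^{-\ell}$. The corresponding potentials thus have volume at most $(\sqrt{2\pi e}\,\varepsilon/\kappa)^\ell$. Sum over the cover and divide by $(2W)^\ell$. Since $\sqrt{2\pi e}/2<3$, this gives Eq. (7).

**Energy** — Put $\delta=\varepsilon\ell$. For each $\mu$, choose a minimizer $x_\mu$. Let $\zeta_\mu$ be $\Delta^{-1/2}$ applied to the zero-mean part of the density in $D(x_\mu)$. The map from latent points to $\zeta$ is $(\Lambda L/4)$-Lipschitz.

For $\bar\mu=(\mu+\mu')/2$, use $x_\mu$ as a trial point:

$$
E(\bar\mu)-\delta\le\boldsymbol h(\bar\mu)\cdot D(x_\mu)\le E(\mu)+\delta+\tfrac12(y'-y)\cdot\zeta_\mu .
$$

Add the same inequality with $\mu$ and $\mu'$ exchanged. By Eq. (4), $2E(\bar\mu)-E(\mu)-E(\mu')\ge\frac\kappa2\|y-y'\|^2$. Therefore

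$$
\kappa\|y-y'\|^2\le8\delta+\|y-y'\|\,\|\zeta_\mu-\zeta_{\mu'}\|,
$$

which implies

$$
\|y-y'\|\le\|\zeta_\mu-\zeta_{\mu'}\|/\kappa+\sqrt{8\delta/\kappa}.
$$

Take $\eta=4\sqrt{2\kappa\delta}/(\Lambda L)$. The potentials whose minimizers lie in one small ball then have diameter at most $2\sqrt{8\delta/\kappa}$ in the coordinate $y$. By the isodiametric inequality, their volume is at most $(16\pi e\varepsilon/\kappa)^{\ell/2}$. These sets cover $P_W$, and $4\pi e<35$. This gives Eq. (8). ∎

## Appendix E: Variational Decoder

We prove Theorem 4. The bracket in Eq. (9) is affine in each variable on compact convex sets, so a saddle point exists. The state $\Gamma_z$ is a ground state of $H(\mu_z)$. The other saddle inequality reads

$$
\operatorname{Tr}\Gamma_zH(\mu)-y\cdot z\le F(z)\qquad\text{for all }\mu\in P_W .
$$

Together with the variational principle, this gives Eq. (10).

Let $z_*$ encode a ground state of $H(\mu)$. By Eq. (4), $\mu$ is the unique maximizer in $F(z_*)$. Hence $\mu_{z_*}=\mu$ and $\Phi(z_*)=E(\mu)$.

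Equation (4) also says that $E$ is $2\kappa$-strongly concave in $y$ on a convex set. The maximizer $y_z$ is therefore unique and $1/(2\kappa)$-Lipschitz in $z$. As a maximum of affine functions with a unique maximizer, $F$ is convex and differentiable, with $\nabla F(z)=-y_z$.

For a convex function with $\beta$-Lipschitz gradient, $m$ gradient steps of size $1/\beta$ leave an error of at most $\beta\|z_0-z_*\|^2/(2m)$ [20]. Here $\beta=1/(2\kappa)$. Since $0\le\rho_i\le2$,

$$
\|z_*\|^2\le\|\rho-N/L\|^2/\lambda_1\le L^3/16 .
$$

Combining these bounds with Eq. (10) gives Eq. (11).

Finally, suppose that ground states are unique on $P_W$. Then $\mu\mapsto\boldsymbol\omega$ is analytic near this compact convex set, and hence Lipschitz on it, with a constant that may depend on $L$. Its composition with $z\mapsto\mu_z$ is $D_*$. The identity $\mu_{z_*}=\mu$ shows that $D_*$ inverts the encoder. ∎
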